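\documentclass[a4paper,10pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Lipbs}{\mathrm{Lip}_{\mathrm{bs}}}
\DeclareMathOperator{\RCD}{RCD}
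\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Gaussian profile, the $1$-Bakry-\'Emery inequality\\
and blow-ups of sets of finite perimeter in $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two results of Ambrosio, Bru\`e and Semola. The first is that a set of
finite perimeter in an $\RCD(K,N)$ space has a Euclidean half-space as a tangent at almost every
point for the perimeter measure, and no other tangent if the space is non collapsed. The second
is the characterization of equality in the $1$-Bakry-\'Emery inequality on $\RCD(0,N)$ spaces.
Both follow from one monotonicity formula, for the Gaussian isoperimetric profile evaluated along
the heat flow. We use no flows of vector fields, no minimality properties of the perimeter, and no
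convergence theory for Sobolev or $\BV$ functions on varying spaces.
\end{abstract}

\tableofcontents

\section*{Introduction}

By De Giorgi's theorem \cite{DG55}, a set of finite perimeter in $\R^n$ blows up to a half-space at
almost every point with respect to its perimeter measure. Ambrosio, Bru\`e and Semola \cite{ABS19}
carried this result over to metric measure spaces $(X,\dist,\meas)$ satisfying the $\RCD(K,N)$
condition. They showed that, at $|D\chi_E|$-a.e.\ point, every tangent to a set $E$ of locally finite
perimeter is a half-space $Z\times(0,\infty)$ in a product $Z\times\R$, and that at least one of these
tangents is Euclidean. Their key tool is a rigidity theorem: if a non constant bounded Lipschitz
function on an $\RCD(0,N)$ space satisfies
\[
|\nabla P_sf|=P_s|\nabla f|
\]
for some $s>0$, then the space splits off a line and $f$ is a monotone function of the new coordinate.

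These results are the starting point of the rectifiability theory for reduced boundaries in
\cite{BPS23}. The proof of the rigidity theorem was adapted to $\RCD(K,\infty)$ spaces with $K>0$ in
\cite{H21}, and the theorem was applied to Wasserstein contraction in \cite{L25}. We know of no proof
other than the original one. There, the equality is extended to all times by analyticity, the
regular Lagrangian flow of $\nabla P_sf/|\nabla P_sf|$ is shown to consist of isometries, and a
Hamilton-Jacobi argument shows that its trajectories are lines. To bring the equality to a blow-up,
one then needs compactness and approximation in $\BV$ along converging spaces, asymptotic minimality
of the perimeter, and strong convergence in $H^{1,2}$.

The purpose of this note is to prove the same theorems without these tools. To describe the method,
take $K=0$, let $\Phi$ be the standard normal distribution function, let $I=\Phi'\circ\Phi^{-1}$ be the
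Gaussian isoperimetric profile, and put
\[
u_t:=\sqrt{2t}\,\Phi^{-1}(P_t\chi_E),\qquad w_t:=\frac{I(P_t\chi_E)}{\sqrt{2t}}.
\]
For the half-line $E=(0,\infty)\subset\R$ one finds that $u_t(x)=x$ and that $w_t$ is the heat kernel.
In general $u_t$ is $1$-Lipschitz, and the Bakry-\'Emery inequality factors as
\begin{equation}\label{eq:chain}
|\nabla P_t\chi_E|\le w_t\le P_{t-s}w_s\le P_t|D\chi_E|,\qquad 0<s<t.
\end{equation}
We work with the middle inequality, which contains no derivatives. There are three steps.
\begin{itemize}
\item[1)] Equality in the middle of \eqref{eq:chain}, for arbitrarily small $s$, forces $|\nabla u|=1$.
The Gaussian upper bound for the heat kernel then produces a line, and $E$ is a half-space.
\item[2)] By the coarea formula, equality in the Bakry-\'Emery inequality for $f$ gives equality in
\eqref{eq:chain} for almost every superlevel set of $f$. This proves the rigidity theorem.
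\item[3)] The masses of $P_tw_t-w_{2t}$ along dyadic times form a telescoping series, bounded by the
perimeter of $E$. So this deficit disappears in the blow-up at $|D\chi_E|$-a.e.\ point. The only
stability property needed is the convergence of heat kernels.
\end{itemize}
The outcome is Theorems~\ref{thm:rigidity}, \ref{thm:tangents}, \ref{thm:euclidean} and
Corollary~\ref{cor:nc}, which are Theorems~2.1, 4.2, 4.3 and Corollary~4.4 of \cite{ABS19} (in the
numbering of the arXiv version). We do not revisit the representation of the perimeter by the
spherical Hausdorff measure, which is derived there as a further corollary. Nothing proved in
\cite{ABS19} is used below.

Several ingredients are borrowed. The first inequality in \eqref{eq:chain} and its proof are due to
Bakry and Ledoux \cite{BL96}, and the bound $w_t\le P_t|D\chi_E|$ is a case of their local Bobkov
inequality; see \cite{AM16} for Bobkov's inequality in $\RCD$ spaces. An inequality of the same form
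as the middle one appears, for another purpose, in \cite[Proposition~7.4]{SG26}. The function
$\Phi^{-1}(P_tf)$ has been used to study equality and near equality in Gaussian inequalities in
\cite{CK01,MN15,B17,SvH18,H21}. Reading distances from the short time behaviour of the heat flow goes
back to Varadhan \cite{V67}. The plan of making a deficit vanish in the blow-up and then applying
the splitting theorem is that of \cite{ABS19}. Finally, our proof of Theorem~\ref{thm:euclidean} is a
short form of Preiss' argument on iterated tangents \cite{P87}, which is also used in
\cite{GMR15,ABS19}. What we add is the combination of these ideas in steps 1)--3).

Section~\ref{sec:prel} lists the known results on which we rely. Section~\ref{sec:rigidity} contains
the monotonicity formula and steps 1) and 2). Section~\ref{sec:tangents} deals with blow-ups.

\section{Preliminaries}\label{sec:prel}

Throughout, $(X,\dist,\meas)$ is an $\RCD(K,N)$ space with $1\le N<\infty$ and $\supp\meas=X$. Since
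$K$ can always be decreased, we assume $K\le0$. The space is proper and geodesic, $\meas$ is uniformly
doubling on balls of bounded radius, and spheres are $\meas$-negligible. We write $\Lipbs(X)$ for the
Lipschitz functions with bounded support. A \emph{cut-off} is a function
$\eta_R:=(2-\dist(\cdot,x_0)/R)^+\wedge1$, with $x_0$ fixed; it satisfies $|\nabla\eta_R|\le1/R$ and
$\eta_R\uparrow1$ as $R\to\infty$.

\subsection{Calculus and perimeter}

We denote by $\lip f$ the slope, by $|\nabla f|$ the minimal relaxed slope, and by $|Df|$ the total
variation measure defined by relaxation \cite{M03}. If $f$ is bounded and Lipschitz, then
$|\nabla f|=\lip f$ a.e., $|Df|=|\nabla f|\meas$, and the Lipschitz constant of $f$ is
$\||\nabla f|\|_\infty$; see \cite{C99,GH16,AGS14}. For such $f$ the \emph{coarea formula}
\cite[Proposition~4.2]{M03} says that $\{f>\lambda\}$ has locally finite perimeter for a.e.\ $\lambda$
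and that, as measures,
\begin{equation}\label{eq:coarea}
|\nabla f|\,\meas=\int_\R|D\chi_{\{f>\lambda\}}|\di\lambda .
\end{equation}

Let $E$ have locally finite perimeter and let $\nu=|D\chi_E|$. The Poincar\'e inequality \cite{R12}
gives the relative isoperimetric inequality
\begin{equation}\label{eq:iso}
\min\{\meas(B_r(x)\cap E),\meas(B_r(x)\setminus E)\}\le C_{K,N}\,r\,\nu(B_{2r}(x)),
\qquad x\in X,\ 0<r\le1 .
\end{equation}
We also need Ambrosio's density estimates \cite[Theorem~5.4]{A02} (see also \cite[Section~2]{EGLS18}),
which rest only on the doubling and Poincar\'e inequalities: for $\nu$-a.e.\ $x$,
\begin{equation}\label{eq:density}
\limsup_{r\downarrow0}\frac{r\,\nu(B_r(x))}{\meas(B_r(x))}<\infty,\qquad
\liminf_{r\downarrow0}\frac{\min\{\meas(B_r(x)\cap E),\meas(B_r(x)\setminus E)\}}{\meas(B_r(x))}>0 .
\end{equation}
By \eqref{eq:iso} and \eqref{eq:density}, $\nu$ is asymptotically doubling at $\nu$-a.e.\ point. Hence
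the Lebesgue density theorem holds for $\nu$ \cite[Section~3.4]{HKST15}.

\subsection{Heat flow and splitting in $\RCD(K,N)$ spaces}

The heat kernel $p_t(x,y)$ is continuous, symmetric and strictly positive, and has mass $1$ in each
variable. In particular $(t,x)\mapsto p_t(x,\cdot)$ is continuous with values in $L^1(\meas)$. For a
bounded Borel function $g$ and a nonnegative measure $\nu$ we set, at every point,
\[
P_tg(x):=\int p_t(x,y)g(y)\di\meas(y),\qquad P_t\nu(x):=\int p_t(x,y)\di\nu(y)\in[0,\infty].
\]
One has $P_tg\to g$ in $L^1_{\rm loc}$ as $t\downarrow0$. By the Gaussian bounds on $p$ and its
derivatives \cite{JLZ16,D97}, the function $v_t:=P_tg$ is $C^1$ in time, is Lipschitz on
$[s,t]\times X$ whenever $0<s<t$, and solves
\begin{equation}\label{eq:heat}
\int\bigl(\phi\,\partial_rv_r+\nabla\phi\cdot\nabla v_r\bigr)\di\meas=0,\qquad r>0,\ \phi\in\Lipbs(X).
\end{equation}
When $K=0$, \cite[Theorem~1.1]{JLZ16} gives
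$p_t(x,y)\le C_{\eps,N}\,\meas(B_{\sqrt t}(x))^{-1}e^{-\dist^2(x,y)/((4+\eps)t)}$ for every $\eps>0$.
Using this with $\eps/2$ and summing over annuli with the doubling property, we get, for every Borel
set $A$,
\begin{equation}\label{eq:tail}
P_t\chi_A(x)\le C'_{\eps,N}\exp\Bigl(-\frac{\dist^2(x,A)}{(4+\eps)t}\Bigr).
\end{equation}

The \emph{$1$-Bakry-\'Emery inequality} states that, for bounded $f$ of locally bounded variation,
\begin{equation}\label{eq:BE}
|\nabla P_tf|\le e^{-Kt}P_t|Df|\qquad\meas\text{-a.e.}
\end{equation}
For $f\in\BV$ see \cite{S14,GH16}. The general case follows by applying this to $\eta_Rf$, for which
$|D(\eta_Rf)|\le|Df|+R^{-1}\|f\|_\infty\meas$, and using the lower semicontinuity of minimal relaxed
slopes as $R\to\infty$.

Next we recall Gigli's splitting theorem \cite{G13}.

\begin{theorem}\label{thm:splitting}
If an $\RCD(0,N)$ space contains a line, i.e.\ an isometric embedding $\gamma:\R\to X$, then it is
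isomorphic to a product $(Z,\dist_Z,\meas_Z)\times(\R,|\cdot|,\Leb^1)$ in which $\gamma(r)=(\bar z,r)$ for
some $\bar z\in Z$. The factor $Z$ is $\RCD(0,N-1)$ if $N\ge2$, and is a point if $N<2$.
\end{theorem}

We call $b:X\to\R$ a \emph{coordinate} if it is the projection onto $\R$ in a product decomposition of
this kind, and we call $\{b>0\}$ a \emph{half-space}. A coordinate is affine along geodesics, and it
is the signed distance $b=\dist(\cdot,\{b\le0\})-\dist(\cdot,\{b\ge0\})$.

\begin{remark}\label{rm:busemann}
Let $h$ be $1$-Lipschitz on $Z\times\R$, with $h(\bar z,r)=r+c$ for some $\bar z$ and all $r$. Then
$h(z,r)=r+c$ for all $(z,r)$. To see this, let $s\to\pm\infty$ in
$|h(z,r)-s-c|\le(\dist_Z^2(z,\bar z)+(r-s)^2)^{1/2}$.
\end{remark}

\subsection{Convergence of spaces and of heat flows}

A pointed measured Gromov-Hausdorff (pmGH) convergence $(X_i,\dist_i,\meas_i,x_i)\to(Y,\varrho,\mu,y)$ of
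$\RCD(K,N)$ spaces will always be realized inside one proper metric space. The symbol $\weakto$ denotes
convergence of measures against continuous functions with bounded support in that space. For
$0<r\le1$ put
\[
X_{x,r}:=(X,\dist/r,\meas^x_r,x),\qquad
\meas^x_r:=\Bigl(\int_{B_r(x)}\bigl(1-\dist(\cdot,x)/r\bigr)\di\meas\Bigr)^{-1}\meas .
\]
Pointed $\RCD(K,N)$ spaces normalized in this way form a compact class, on which pmGH convergence is
induced by a distance $\mathbb D$ \cite{GMS15}. Directly from the definition of convergence,
\begin{equation}\label{eq:base}
X_i\to Y\ \text{ and }\ X_i\ni q_i\to q\in Y\qquad\Longrightarrow\qquad
(X_i)_{q_i,\rho}\to Y_{q,\rho}\quad\text{for all }0<\rho\le1 .
\end{equation}
The limits of $X_{x,r_i}$ with $r_i\downarrow0$ are the \emph{tangents} of $X$ at $x$, and they are
$\RCD(0,N)$ spaces. We write $\R^k$ for the normalized Euclidean space pointed at the origin. We use two
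facts about tangents.
\begin{itemize}
\item[(T1)] If $X$ is not a point, then at $\meas$-a.e.\ point some tangent is $\R^k$, with
$1\le k\le N$ \cite{GMR15}.
\item[(T2)] Suppose that $X$ is \emph{non collapsed}, that is $\meas=\mathcal H^N$. Then the measure of
each tangent is a positive multiple of $\mathcal H^N$, and if $\R^N$ is a tangent at $x$ it is the only
one \cite[Theorem~1.2, Corollary~1.7, Proposition~2.10]{DPG18}.
\end{itemize}

We say that $h_i:X_i\to\R$ converge \emph{continuously} to $h:Y\to\R$ if $h_i(z_i)\to h(z)$ whenever
$X_i\ni z_i\to z\in Y$. Then $h$ is continuous and, for any continuous extension $\tilde h$ to the
ambient space, $h_i-\tilde h\to0$ uniformly on the part of $X_i$ lying in any given ball. In
particular $h_i\meas_i\weakto h\mu$.

\begin{lemma}\label{lem:stab}
Let $g_i$ be uniformly bounded, with $g_i\meas_i\weakto g\mu$, and let $t_i\to t>0$. Then
$P^i_{t_i}g_i\to P_tg$ continuously, where $P^i$ is the heat semigroup of $X_i$.
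\end{lemma}

\begin{proof}
Let $z_i\to z$. By \cite[Theorem~3.3]{AHT18}, $p^i_{t_i}(z_i,\cdot)\to p_t(z,\cdot)$ continuously. Hence
$p^i_{t_i}(z_i,\cdot)g_i\meas_i\weakto p_t(z,\cdot)g\mu$. No mass is lost at infinity, because the
probability measures $p^i_{t_i}(z_i,\cdot)\meas_i$ converge to the probability measure $p_t(z,\cdot)\mu$
and are therefore tight.
\end{proof}

\section{A monotonicity formula and rigidity of the $1$-Bakry-\'Emery inequality}\label{sec:rigidity}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:rigidity}
Let $(X,\dist,\meas)$ be an $\RCD(0,N)$ space and let $f$ be bounded, Lipschitz and not constant.
Suppose that $|\nabla P_sf|=P_s|\nabla f|$ $\meas$-a.e., for some $s>0$. Then $X$ is isomorphic to
$Z\times\R$, where $Z$ is $\RCD(0,N-1)$ if $N\ge2$ and a point if $N<2$, and $f$ is a monotone function
of the real variable alone.
\end{theorem}

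We first set up notation, for arbitrary $K$. Let $\Phi(a):=(2\pi)^{-1/2}\int_{-\infty}^ae^{-\xi^2/2}\di\xi$
and $I:=\Phi'\circ\Phi^{-1}$, extended continuously by $I(0)=I(1)=0$. On $(0,1)$ we have $I'=-\Phi^{-1}$
and $I''=-1/I$. Put
\[
\sigma_t:=\Bigl(2\int_0^te^{2Kr}\di r\Bigr)^{1/2},\qquad\tau_t:=e^{-Kt}\sigma_t,
\qquad\text{so that}\qquad\tau_t'=\frac{e^{-Kt}}{\sigma_t}=\frac{\tau_t}{\sigma_t^2}.
\]
Both functions equal $\sqrt{2t}$ if $K=0$, and are asymptotic to $\sqrt{2t}$ as $t\downarrow0$ in
general. A Borel function $g:X\to[0,1]$ is \emph{nontrivial} if it is neither a.e.\ equal to $0$ nor
a.e.\ equal to $1$. In this case $0<P_tg<1$ everywhere, and we define
\begin{equation}\label{eq:uvw}
v_t:=P_tg,\qquad u_t:=\sigma_t\,\Phi^{-1}(v_t),\qquad w_t:=\frac{I(v_t)}{\tau_t}.
\end{equation}
By the chain rule, $|\nabla v_t|=I(v_t)|\nabla u_t|/\sigma_t$.

All our computations are instances of Duhamel's formula, in the following form.

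\begin{lemma}\label{lem:duhamel}
Let $g$ be nontrivial, let $\Psi(r,z)$ be smooth on $(0,\infty)\times(0,1)$, and set
\[
U_r:=\Psi(r,v_r),\qquad G_r:=\partial_r\Psi(r,v_r)-\partial_z^2\Psi(r,v_r)\,|\nabla v_r|^2 .
\]
If $0<s<t$ and $U$, $|\nabla U|$, $G$ are bounded on $[s,t]\times X$, then at every point
\[
U_t=P_{t-s}U_s+\int_s^tP_{t-r}G_r\di r .
\]
\end{lemma}

\begin{proof}
The function $U$ is locally Lipschitz. Testing \eqref{eq:heat} with $\phi\,\partial_z\Psi(r,v_r)$ gives
$\int(\phi\,\partial_rU_r+\nabla\phi\cdot\nabla U_r)\di\meas=\int\phi\,G_r\di\meas$ for all
$\phi\in\Lipbs(X)$. Fix $\zeta\in\Lipbs(X)$ and let $\psi_r:=P_{t-r}\zeta$. Use the last identity with
$\phi=\eta_R\psi_r$, and the backward heat equation for $\psi$ with test function $\eta_RU_r$. This yields
\[
\frac{\di}{\di r}\int\eta_RU_r\psi_r\di\meas=\int\eta_RG_r\psi_r\di\meas
+\int\nabla\eta_R\cdot(U_r\nabla\psi_r-\psi_r\nabla U_r)\di\meas .
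\]
By \eqref{eq:BE}, $\psi_r$ and $|\nabla\psi_r|$ are bounded in $L^1$ for $r\in[s,t]$, so the last term is
$O(1/R)$. Integrating in $r$ and letting $R\to\infty$, we obtain the formula tested against $\zeta$.
Both of its sides are continuous, so it holds everywhere.
\end{proof}

\begin{proposition}[Monotonicity formula]\label{prop:mono}
Let $g$ be nontrivial and let $0<s<t$.
\begin{itemize}
\item[(i)] The function $u_t$ is $1$-Lipschitz.
\item[(ii)] At every point,
\begin{equation}\label{eq:mono}
P_{t-s}w_s-w_t=\int_s^tP_{t-r}\bigl(w_r\,(1-|\nabla u_r|^2)\bigr)\frac{\di r}{\sigma_r^2}\ge0 .
\end{equation}
In particular, if $P_{t-s}w_s=w_t$ at one point, then $|\nabla u|=1$ a.e.\ in $(s,t)\times X$.
\item[(iii)] If $g=\chi_E$ and $E$ has locally finite perimeter, then $w_t\le P_t|D\chi_E|$ at every point.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We follow \cite{BL96}. Replacing $g$ by $\eps+(1-2\eps)g$ and letting $\eps\downarrow0$ at the end, we
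may assume that $\eps\le g\le1-\eps$. Then Lemma~\ref{lem:duhamel} applies to $\Psi(r,z)=I(z)$ and gives
\begin{equation}\label{eq:I}
I(v_t)=P_{t-s}I(v_s)+\int_s^tP_{t-r}\Bigl(\frac{|\nabla v_r|^2}{I(v_r)}\Bigr)\di r .
\end{equation}
Thus, at each point, $\Lambda(r):=P_{t-r}I(v_r)$ is locally Lipschitz in $r\in(0,t]$, with
$\Lambda'(r)=P_{t-r}(|\nabla v_r|^2/I(v_r))$. By the Cauchy-Schwarz inequality,
$\Lambda\Lambda'\ge(P_{t-r}|\nabla v_r|)^2$. Integrating and using \eqref{eq:BE}, we find that a.e.
\[
I(v_t)^2=\Lambda(t)^2\ge2\int_0^t\bigl(P_{t-r}|\nabla v_r|\bigr)^2\di r
\ge2\int_0^te^{2K(t-r)}\di r\;|\nabla v_t|^2=\sigma_t^2|\nabla v_t|^2 .
\]
This says that $|\nabla u_t|\le1$.

(ii) By (i), $|\nabla v_r|\le I(v_r)/\sigma_r$ for every nontrivial $g$. Since $I$ and $II'$ are bounded,
Lemma~\ref{lem:duhamel} now applies to $\Psi=I(z)$ and to $\Psi=I(z)/\tau_r$ with no restriction on $g$.
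The first choice shows that \eqref{eq:I} still holds. For the second,
\[
G_r=-\frac{I(v_r)}{\tau_r\sigma_r^2}+\frac{|\nabla v_r|^2}{\tau_rI(v_r)}
=-\frac{w_r}{\sigma_r^2}\bigl(1-|\nabla u_r|^2\bigr),
\]
which gives \eqref{eq:mono}. The last assertion holds because $w$ and the heat kernel are strictly positive.

(iii) Write $\nu=|D\chi_E|$. By (i) and \eqref{eq:BE},
\[
\frac{|\nabla v_r|^2}{I(v_r)}\le\frac{|\nabla v_r|}{\sigma_r}\le\tau_r'\,P_r\nu\qquad\text{a.e.}
\]
So \eqref{eq:I} gives $I(v_t)\le P_{t-s}I(v_s)+\tau_tP_t\nu$. As $s\downarrow0$ we have
$I(v_s)\to I(\chi_E)=0$, boundedly and in $L^1_{\rm loc}$, and therefore $P_{t-s}I(v_s)\to0$ at every point.
\end{proof}

We turn to the equality case. The idea is that, when $|\nabla u|=1$, adding a constant to $u$ produces
another solution of the heat equation. Comparing it with \eqref{eq:tail} for small times shows that
the level sets of $\lim_{t\downarrow0}u_t$ are as close to each other as the Lipschitz bound allows.

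\begin{proposition}\label{prop:half}
Let $X$ be an $\RCD(0,N)$ space and let $g$ be nontrivial. Define $u$ by \eqref{eq:uvw} with $K=0$, and
suppose that $|\nabla u|=1$ a.e.\ in $(0,T)\times X$ for some $T>0$. Then there is a coordinate $b$ on
$X$ such that $g=\chi_{\{b>0\}}$ a.e.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Choose $s_n\downarrow0$ such that $v_{s_n}=\Phi(u_{s_n}/\sqrt{2s_n})\to g$ a.e. No
subsequence of $u_{s_n}$ can tend everywhere to $+\infty$, or everywhere to $-\infty$, because $g$ is
nontrivial. Since these functions are $1$-Lipschitz, we may assume that they converge locally
uniformly to a $1$-Lipschitz function $b:X\to\R$. Then $g=\chi_{\{b>0\}}$ a.e.\ on $\{b\ne0\}$. It remains
to show that $b$ is a coordinate, since $\{b=0\}$ is then negligible.

\smallskip\noindent
\textbf{Step 2.} We claim that for every $x\in X$ there are points $x^\pm$ with
\[
\dist(x,x^\pm)=1,\qquad b(x^\pm)=b(x)\pm1 .
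\]
Replacing $g$ by $1-g$ changes the signs of $u$ and $b$, so it is enough to find $x^+$. Let
$c:=b(x)+1$ and $A:=\{b\ge c\}$, and consider
\[
U_r:=\Phi\Bigl(\frac{u_r-c}{\sqrt{2r}}\Bigr)=\Psi(r,v_r),\qquad
\Psi(r,z):=\Phi\Bigl(\Phi^{-1}(z)-\frac{c}{\sqrt{2r}}\Bigr).
\]
With $a=\Phi^{-1}(z)$ and $\kappa=c/\sqrt{2r}$ we have
\[
\partial_r\Psi=\frac{\kappa}{2r}\,\Phi'(a-\kappa),\qquad
\partial_z\Psi=e^{a\kappa-\kappa^2/2},\qquad
\partial_z^2\Psi=\frac{\kappa\,\Phi'(a-\kappa)}{I(z)^2}.
\]
As $|\nabla v_r|^2=I(v_r)^2/(2r)$ a.e.\ in $(0,T)\times X$, the function $G$ of Lemma~\ref{lem:duhamel}
vanishes there. Also $0\le U_r\le1$ and $|\nabla U_r|\le(4\pi r)^{-1/2}$. Hence $U_t=P_{t-s_n}U_{s_n}$ for
$s_n<t<T$. Now $U_{s_n}\to0$ pointwise outside $A$, so letting $n\to\infty$ gives
\[
0<U_t(x)\le P_t\chi_A(x)\le C'_{\eps,N}\exp\Bigl(-\frac{\dist^2(x,A)}{(4+\eps)t}\Bigr),
\qquad0<t<T,
\]
by \eqref{eq:tail}. In particular $A\ne\emptyset$. On the other hand, $u_{s_n}(x)-c\to-1$ and
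$\log\Phi(-a)\sim-a^2/2$ as $a\to+\infty$, so $s_n\log U_{s_n}(x)\to-1/4$. Taking $t=s_n$ above, and then
$\eps\downarrow0$, we conclude that $\dist(x,A)\le1$. Since $b$ is $1$-Lipschitz, a point of $A$ nearest
to $x$ serves as $x^+$.

\smallskip\noindent
\textbf{Step 3.} Iterating Step 2 in both directions, we find points $x_k$, $k\in\mathbb Z$, with
$\dist(x_k,x_{k+1})=1=b(x_{k+1})-b(x_k)$. Join consecutive points by unit speed geodesics. Because $b$ is
$1$-Lipschitz, the resulting curve $\gamma$ satisfies $b(\gamma(r))=r$ after a shift of the parameter, and
so it is a line. By Theorem~\ref{thm:splitting} and Remark~\ref{rm:busemann}, $b$ is a coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
For $\lambda\in J:=(\inf f,\sup f)$ let $E_\lambda:=\{f>\lambda\}$. The function $\chi_{E_\lambda}$ is
nontrivial; let $u^\lambda$, $w^\lambda$ be associated with it by \eqref{eq:uvw}, with $K=0$. By
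Proposition~\ref{prop:mono}(i), the functions $P_s\chi_{E_\lambda}$ are uniformly Lipschitz and
$\lip P_s\chi_{E_\lambda}\le w^\lambda_s$ everywhere. Since $f=\inf f+\int_J\chi_{E_\lambda}\di\lambda$,
Fatou's lemma, Proposition~\ref{prop:mono}(iii) and \eqref{eq:coarea} give, at every point,
\[
\lip P_sf\le\int_Jw^\lambda_s\di\lambda\le\int_JP_s|D\chi_{E_\lambda}|\di\lambda=P_s|\nabla f|<\infty .
\]
By assumption the two ends agree at some point $x$. So for a.e.\ $\lambda\in J$ the two ends of
\[
w_s^\lambda(x)\le P_{s-r}w_r^\lambda(x)\le P_s|D\chi_{E_\lambda}|(x),\qquad0<r<s,
\]
agree as well. By Proposition~\ref{prop:mono}(ii), $|\nabla u^\lambda|=1$ a.e.\ in $(0,s)\times X$.
Proposition~\ref{prop:half} then provides, for $\lambda$ in a dense set $J'\subset J$, a coordinate
$b_\lambda$ with $E_\lambda=\{b_\lambda>0\}$ up to a negligible set. In particular $X$ splits.

These half-spaces are parallel. Indeed, let $\lambda<\lambda'$ be in $J'$. Since
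$E_{\lambda'}\subset E_\lambda$, and coordinates are signed distances, $b_{\lambda'}\le b_\lambda$. Along a line
$r\mapsto(\bar z,r)$ of the splitting given by $b_\lambda$, the function $b_{\lambda'}$ is affine and at most
$r$, so it equals $r$ plus a constant. By Remark~\ref{rm:busemann}, $b_{\lambda'}-b_\lambda$ is constant on $X$.

We can therefore fix one coordinate $b$ such that, for every $\lambda\in J'$, $E_\lambda=\{b>c_\lambda\}$ up to
a negligible set, for some $c_\lambda\in\R$. If $f(x')>f(x'')$, choose $\lambda\in J'$ strictly between these
values. A neighbourhood of $x'$ lies in $E_\lambda$ and a neighbourhood of $x''$ lies outside it, whence
$b(x')>c_\lambda>b(x'')$. Thus $f$ is a nondecreasing function of $b$.
\end{proof}

\begin{remark}
The proof uses the hypothesis only through the equality $\lip P_sf(x)=P_s|\nabla f|(x)$ at a single point $x$.
\end{remark}

\section{Blow-ups of sets of finite perimeter}\label{sec:tangents}

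In this section $E\subset X$ is a set of locally finite perimeter and $\nu:=|D\chi_E|$. We adopt the notion
of tangent introduced in \cite{ABS19}.

\begin{definition}\label{def:tan}
A quintuple $(Y,\varrho,\mu,y,F)$ belongs to $\Tan_x(X,\dist,\meas,E)$ if $F\subset Y$ has locally finite
perimeter, $\mu(F)>0$, and there are $r_i\downarrow0$ such that $X_{x,r_i}\to(Y,\varrho,\mu,y)$ and
$\chi_E\meas^x_{r_i}\weakto\chi_F\mu$.
\end{definition}

In \cite{ABS19} the last condition is phrased as $L^1_{\rm loc}$ convergence: for every $R>0$, the restrictions
of these measures to the balls of radius $R$ about the base points converge weakly, together with their
masses. The two formulations are equivalent, because spheres are $\mu$-negligible.

Here are the results of this section.

\begin{theorem}\label{thm:tangents}
For $\nu$-a.e.\ $x$, every sequence $r_i\downarrow0$ has a subsequence along which the rescalings converge to
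an element of $\Tan_x(X,\dist,\meas,E)$, and every element has the form
\[
(Y,\varrho,\mu,y,F)=\bigl(Z\times\R,\ \dist_Z\times|\cdot|,\ \meas_Z\times\Leb^1,\ (\bar z,0),\ Z\times(0,\infty)\bigr),
\]
where $Z$ is $\RCD(0,N-1)$ if $N\ge2$ and a point if $N<2$. Moreover, on $Y$, for all $s,t>0$,
\begin{equation}\label{eq:equality}
|\nabla P_s\chi_F|=P_s|D\chi_F|,\qquad|\nabla P_sP_t\chi_F|=P_s|\nabla P_t\chi_F|\qquad\mu\text{-a.e.}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:euclidean}
For $\nu$-a.e.\ $x$ there is an integer $k\in[1,N]$ such that
$(\R^k,\{x_k>0\})\in\Tan_x(X,\dist,\meas,E)$.
\end{theorem}

\begin{corollary}\label{cor:nc}
If $X$ is non collapsed, then for $\nu$-a.e.\ $x$ the only tangent of $X$ at $x$ is $\R^N$, and
$\Tan_x(X,\dist,\meas,E)=\{(\R^N,\{x_N>0\})\}$.
\end{corollary}

We first derive the last two statements from Theorem~\ref{thm:tangents}. Note that a coordinate on $\R^k$ is
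affine, so a half-space in our sense with the origin on its boundary is $\{x_k>0\}$, up to an orthogonal map.

\begin{proof}[Proof of Theorem~\ref{thm:euclidean}]
By Theorem~\ref{thm:tangents} and the observation just made, it suffices to show that $X$ has a Euclidean
tangent at $\nu$-a.e.\ point. Put
\[
e(x,r):=\min_{1\le k\le N}\mathbb D(X_{x,r},\R^k),\qquad
A_n:=\{x\in X:\ e(x,r)\ge1/n\ \text{ for all }0<r<1/n\}.
\]
The sets $A_n$ are closed by \eqref{eq:base}, and every point outside their union has a Euclidean tangent.
Suppose that $\nu(A_n)>0$ for some $n$. Choose a point $x$ at which $A_n$ has $\nu$-density $1$ and at which
\eqref{eq:density} and Theorem~\ref{thm:tangents} hold. Let $(Y,\varrho,\mu,y,F)$ be a tangent at $x$ along
$r_i\downarrow0$, with $Y=Z\times\R$. By (T1) some point $q\in Y$ has a Euclidean tangent, and translating along
$\R$ we may take $q\in Z\times\{0\}$. Fix $\rho\in(0,1)$ and $k$ with $\mathbb D(Y_{q,\rho},\R^k)<1/n$, and fix
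points $q_i\in X_{x,r_i}$ converging to $q$.

Let $\eps>0$. Both $F$ and its complement have positive measure in $B_\eps(q)$. Hence both $E$ and its complement
have measure at least a fixed multiple of $\meas(B_{r_i}(x))$ in $B_{\eps r_i}(q_i)$, for large $i$. Choose $L$
with $B_{2\eps r_i}(q_i)\subset B_{Lr_i}(x)$ for all $i$. By \eqref{eq:iso}, and then by \eqref{eq:density} and
doubling, there are $c,c'>0$ such that, for large $i$,
\[
\nu(B_{2\eps r_i}(q_i))\ge c\,\frac{\meas(B_{r_i}(x))}{r_i}\ge c'\,\nu(B_{Lr_i}(x)).
\]
Since $x$ is a density point of $A_n$, the ball $B_{2\eps r_i}(q_i)$ meets $A_n$ for large $i$. As $\eps$ is
arbitrary, we may move the points $q_i$ so that $q_i\in A_n$ and still $q_i\to q$. By \eqref{eq:base},
$X_{q_i,\rho r_i}\to Y_{q,\rho}$. Thus $e(q_i,\rho r_i)<1/n$ for large $i$, which contradicts $q_i\in A_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nc}]
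By (T2), the Euclidean tangent given by Theorem~\ref{thm:euclidean} has dimension $N$ and is the only tangent of
$X$ at $x$. Theorem~\ref{thm:tangents} then identifies all tangents of $E$ at $x$.
\end{proof}

It remains to prove Theorem~\ref{thm:tangents}. The statement is local, and $E\cap B_R(x_0)$ has finite perimeter
for a.e.\ $R$. So from now on we assume that $0<\nu(X)<\infty$. Then $g=\chi_E$ is nontrivial. With $w$ as in
\eqref{eq:uvw}, we define the deficit
\[
\delta_t:=P_tw_t-w_{2t}\ge0 .
\]

\begin{lemma}\label{lem:deficit}
Let $t_j:=2^{-j}$ and $\rho_j:=\sqrt{t_j}$. For $\nu$-a.e.\ $x$,
\begin{equation}\label{eq:deficit}
\lim_{j\to\infty}\ \rho_j\inf_{B_{\rho_j}(x)}\delta_{t_j}=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:mono}(iii), $M(t):=\int w_t\di\meas\le\nu(X)$. Since
$\int\delta_{t_j}\di\meas=M(t_j)-M(t_{j-1})$, we get $\sum_{j\ge1}\int\delta_{t_j}\di\meas\le\nu(X)$. If
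$x\in B_\rho(z)$ then $B_\rho(z)\subset B_{2\rho}(x)$, so
$\int_{B_\rho(z)}\nu(B_{2\rho}(x))^{-1}\di\nu(x)\le1$ for every $z$ and $\rho$. By Fubini's theorem,
\[
\int\sum_{j\ge1}\Bigl(\frac1{\nu(B_{2\rho_j}(x))}\int_{B_{\rho_j}(x)}\delta_{t_j}\di\meas\Bigr)\di\nu(x)
\le\sum_{j\ge1}\int\delta_{t_j}\di\meas<\infty .
\]
Hence the terms of the series on the left tend to $0$ for $\nu$-a.e.\ $x$. To conclude, observe that
$\nu(B_{2\rho_j}(x))\le C_x\,\meas(B_{\rho_j}(x))/\rho_j$ for large $j$, by \eqref{eq:density} and doubling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangents}]
Fix $x$ satisfying \eqref{eq:density} and \eqref{eq:deficit}. Since $0\le\chi_E\le1$, every sequence
$r_i\downarrow0$ has a subsequence along which
\begin{equation}\label{eq:limit}
X_{x,r_i}\to(Y,\varrho,\mu,y),\qquad\chi_E\meas^x_{r_i}\weakto\bar g\mu,\qquad0\le\bar g\le1 .
\end{equation}
We show that, whenever \eqref{eq:limit} holds, $\bar g$ is the characteristic function of a half-space with $y$
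on its boundary, and that this half-space has locally finite perimeter and satisfies \eqref{eq:equality}. This
proves all the assertions.

\smallskip\noindent
\textbf{Step 1.} By the second estimate in \eqref{eq:density}, both $\bar g$ and $1-\bar g$ have positive integral
on every ball centred at $y$. In particular $\bar g$ is nontrivial. Let $\bar u$, $\bar w$ be associated with it
by \eqref{eq:uvw} on the $\RCD(0,N)$ space $Y$, with $K=0$.

The heat semigroup of $X_{x,r_i}$ is $P^i_t=P_{r_i^2t}$. If $s_i\to s>0$, then
$r_i/\tau_{r_i^2s_i}\to1/\sqrt{2s}$, so Lemma~\ref{lem:stab} gives
\[
r_iw_{r_i^2s_i}=\frac{r_i}{\tau_{r_i^2s_i}}\,I(P^i_{s_i}\chi_E)\longrightarrow\bar w_s\qquad\text{continuously.}
\]
The same holds with $2s_i$ and $2s$ in place of $s_i$ and $s$. These functions are uniformly bounded, so a second
application of Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:convdef}
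r_i\delta_{r_i^2s_i}\longrightarrow P_s\bar w_s-\bar w_{2s}\qquad\text{continuously.}
\end{equation}

\smallskip\noindent
\textbf{Step 2.} Choose $j_i$ with $t_{j_i}/r_i^2\in[1,2)$. Passing to a subsequence, we may assume that these
ratios converge to some $\theta\in[1,2]$. Fix an integer $k\ge0$ and let
$s_i:=t_{j_i+k}/r_i^2\to s:=2^{-k}\theta$. By \eqref{eq:deficit} there are points
$z_i\in B_{r_i\sqrt{s_i}}(x)$ with $r_i\delta_{r_i^2s_i}(z_i)\to0$. They stay bounded in the rescaled spaces, so
they have a limit point $z\in Y$, and \eqref{eq:convdef} gives $P_s\bar w_s(z)=\bar w_{2s}(z)$. By
Proposition~\ref{prop:mono}(ii), $|\nabla\bar u|=1$ a.e.\ in $(s,2s)\times Y$. As $k$ is arbitrary, this holds a.e.\
in $(0,2\theta)\times Y$.

By Proposition~\ref{prop:half}, $\bar g=\chi_F$ a.e., where $F=\{b>0\}$ for a coordinate $b$ of $Y=Z\times\R$.
Every ball centred at $y$ meets both $F$ and its complement, by Step 1, so $b(y)=0$.

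\smallskip\noindent
\textbf{Step 3.} Let $\omega$ be the image of $\meas_Z$ under $z\mapsto(z,0)$. Approximating $\chi_F$ by
$(b/\eps)^+\wedge1$, we see that $F$ has locally finite perimeter and $|D\chi_F|\le\omega$. The heat kernel of
$Z\times\R$ is the product of those of the factors \cite{AGS14,AGS15}. Hence $P_s\chi_F=\Phi(b/\sqrt{2s})$ and
\[
|\nabla P_s\chi_F|=(4\pi s)^{-1/2}e^{-b^2/(4s)}=P_s\omega\ge P_s|D\chi_F| .
\]
The opposite inequality is \eqref{eq:BE}. This proves the first identity in \eqref{eq:equality}, and the second
follows from it by the semigroup law.
\end{proof}

\end{document}
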